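\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[]{Minimax estimation of the intensity of a doubly stochastic Poisson process from a discretely observed covariate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A counting process with intensity $nq(X_t)$ is observed on $[0,1]$. The covariate $X$, a continuous It\^o semimartingale with unknown drift and volatility, is only recorded at step $\Delta$. For every H\"older order $\beta>0$ we find the minimax rate for estimating $q$ at a point, up to constants and jointly in $n$ and $\Delta$. It is
\[
n^{-\frac{\beta}{2\beta+1}}\vee\Big(\frac{\Delta}{n}\Big)^{\frac{\beta}{2\beta+3}}\vee\Big(\frac{\Delta}{\sqrt n}\Big)^{\frac{\gamma}{2\gamma+1}}\vee\Delta^{\beta},\qquad \gamma=\beta\vee\tfrac32 .
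\]
In particular, discretization is negligible if and only if $\Delta=O(n^{-1/2}\wedge n^{-2/(2\beta+1)})$. For $1<\beta<3/2$ the martingale structure of the hidden path acts as extra smoothness. We exploit it by removing the bias of a local linear estimator with a Skorokhod embedding driven by the counts.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The frequency of events often depends on a quantity that moves in continuous time. Electricity price spikes respond to temperature, neurons to a stimulus, and relapses to a biomarker. A standard model is a doubly stochastic Poisson process $N$ with intensity $nq(X_t)$. In many data sets the events are precisely dated, whereas $X$ is only measured from time to time. The value of the covariate at an event is then unknown.

\medskip
Nonparametric theory has largely left this difficulty aside. The kernel estimators of \cite{utikal,nielsen}, the model selection method of \cite{comte}, the Bayesian procedures of \cite{giordano,dolmeta} and the neural networks of \cite{yara} all use the covariate wherever the intensity is evaluated. In \cite{klutchnikoff} the covariate is sampled, but the intensity depends on the sampled values only. Our starting point is the work of Deschatre \cite{deschatre}, where $X$ is a continuously observed It\^o semimartingale on a fixed time interval and $n\to\infty$. A local polynomial estimator is shown there to attain the optimal $L_2$ rate $n^{-\beta/(2\beta+1)}$ over H\"older classes. It is then applied to hourly temperatures, on the working hypothesis that the discretization error can be ignored.

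\medskip
Incompletely observed covariates have been studied in parametric models \cite{rathbun,waagepetersen}. For the proportional hazards model, \cite{cao} weights events by their proximity to a measurement time, an idea that we also use. To our knowledge, the optimal nonparametric rate for a discretely observed semimartingale covariate was not known.

\subsection{Objectives and results}
We ask how well $q$ can be estimated at a point from $N$ and $X_0,X_\Delta,X_{2\Delta},\dots$ Our main result, Theorem \ref{main}, states that the minimax rate is $\varphi=\varphi_1\vee\varphi_2\vee\varphi_3\vee\varphi_4$, where
\begin{equation}\label{rate}
\varphi_1=n^{-\frac{\beta}{2\beta+1}},\quad
\varphi_2=\Big(\frac{\Delta}{n}\Big)^{\frac{\beta}{2\beta+3}},\quad
\varphi_3=\Big(\frac{\Delta}{\sqrt n}\Big)^{\frac{\gamma}{2\gamma+1}},\quad
\varphi_4=\Delta^\beta,
\end{equation}
and $\gamma=\beta\vee\frac32$. No relation between $n$ and $\Delta$ is assumed, and there is no logarithmic gap. It follows that for $\beta\ge3/2$, about $\sqrt n$ measurements of the covariate are necessary and sufficient to estimate $q$ at the rate of continuous observation.

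\medskip
A heuristic explains the form of \eqref{rate}. The events in a window of length $\tau$ after a sampling time give a measurement of $q$ with variance about $\tau+1/(n\tau)$, and about $h/\Delta$ sampled values fall within a bandwidth $h$. The window cannot exceed $\Delta$, which gives $\varphi_1$. It should not exceed the time $h^2$ that $X$ needs to leave the bandwidth, which gives $\varphi_2$. The variance is never below $n^{-1/2}$, as for diffusions observed with noise \cite{gloter}, which gives $\varphi_3$ with $\gamma=\beta$. Finally the bandwidth must contain a sampled value, which gives $\varphi_4$.

\medskip
For $1<\beta<3/2$ this heuristic is too pessimistic, because events far from the sampling times are also informative. The bias of a local linear estimator is $\int q\,d\pi-q(0)$ for a centred probability $\pi$. It is therefore the mean increment of $q(X)$ over a Skorokhod embedding of $\pi$ \cite{obloj}. We show that this embedding can be carried out approximately, and many times, by watching the counts alone. Level crossings have been used to test the martingale property of an observed process \cite{jones}. Here that property is used to estimate a bias.

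\medskip
The lower bounds must take all this hidden information into account. For $\varphi_2$ we control a Fisher information by an entropy identity, in the spirit of \cite{follmer,mayerwolf,mitter}. For $\varphi_3$ we deform the state space and shift the hidden bridges. For $\varphi_4$ we use a first and last passage decomposition. Our results concern the pointwise error in probability. We do not treat integrated losses, exact constants or counts aggregated at step $\Delta$.

\medskip
Section \ref{setting} describes the model, and Section \ref{estimation} gives the estimator and the results. The upper bound is proved in Section \ref{upper} and the lower bound in Section \ref{lower}. The remaining proofs are in Section \ref{other}.

\section{Statistical setting}\label{setting}

On a filtered space $(\Omega,\F,(\F_t),\PP)$ carrying a Brownian motion $W$, let
\[
X_t=X_0+\int_0^t\mu_s\,ds+\int_0^t\sigma_s\,dW_s,\qquad 0\le t\le1,
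\]
with progressively measurable $\mu$ and $\sigma$. Let $N$ be a counting process with $(\F_t)$-intensity $nq(X_t)$, $n\ge1$, and set $M_t=N_t-n\int_0^tq(X_s)ds$. This includes the case where $N$ is Poisson given $X$. The data are $(N_t)_{t\le1}$ and the values of $X$ at the \emph{sampling times} $t_i=i\Delta\le1$, where $1/\Delta$ is an integer. We estimate $q(0)$; any other point is handled by translation.

\begin{assumption}\label{assX}
For given constants $\Sigma\ge2$ and $p_0>0$:
\begin{enumerate}
\item[(i)] $|\mu_t|\le\Sigma$ and $\Sigma^{-1}\le\sigma_t\le\Sigma$;
\item[(ii)] if $\QQ$ is the probability obtained from $\PP$ by removing the drift with Girsanov's theorem, then for all $i$ and all intervals $J$,
\[
\QQ(X_{t_{i+1}}\in J\mid\F_{t_i})\ge p_0|J|/\sqrt\Delta\quad\text{on }\{\sup_{x\in J}|x-X_{t_i}|\le3\Sigma\sqrt\Delta\}.
\]
\end{enumerate}
\end{assumption}

\begin{remark}
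Condition (ii) prevents the sampled values from avoiding small intervals. It holds with a constant $p(\Sigma)>0$ whenever $\sigma_t=\sigma(X_t)$ for a measurable function $\sigma$ satisfying (i). Indeed, in the variable $y=\int_0^x\sigma^{-2}$ the generator under $\QQ$ is $\frac12\partial_y(\sigma^{-2}\partial_y)$. The heat kernel of such an operator has Gaussian lower bounds depending only on the ellipticity constant \cite{aronson}. We fix $p_0\le p(\Sigma)$ throughout.
\end{remark}

Let $l=\lceil\beta\rceil-1$. The class $\mathcal Q(\beta,L)$ consists of the functions $q:\R\to[0,\infty)$ whose derivatives of order $0,\dots,l$ are bounded by $L$ and which satisfy $|q^{(l)}(x)-q^{(l)}(y)|\le L|x-y|^{\beta-l}$.

Estimation of $q(0)$ requires that $X$ visit $0$. As in \cite{hoffmann,deschatre}, we work on an event where the local time is bounded below. Let $\ell_t^x$ be the semimartingale local time of $X$ and let $D_\nu=\{\ell_1^0\ge\nu\}$. We measure the difficulty of the problem by the minimax quantile (see \cite{ma})
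\[
\mathbf R_\epsilon(n,\Delta)=\inf\Big\{\rho>0:\ \inf_{\tilde q}\sup\PP\big(|\tilde q-q(0)|>\rho,\ D_\nu\big)\le\epsilon\Big\}.
\]
The inner infimum is over all estimators, possibly randomized. The supremum is over all models with $q\in\mathcal Q(\beta,L)$ that satisfy Assumption \ref{assX}.

\section{Local polynomial estimation}\label{estimation}

Our procedures are sequential: each operation starts when the previous one ends. If time $1$ is reached before the end, the estimator is set to $0$.

\subsection{Local fits}
For a window length $\tau$, the \emph{reading} at time $S$ is
\[
Z(S)=\frac{N_{S+\tau}-N_S}{n\tau}.
\]
Given $\rho>0$, an integer $k$ and $\tau\le\Delta$, the operation $\mathrm{Fit}(\rho,k,\tau)$ is as follows. For $j=0,\dots,l$ in turn, wait for $k$ sampling times at which $X$ lies in $J_j=[(3j-2)\rho,(3j-1)\rho]$, and take a reading at each of them. The output is the polynomial $P$ of degree at most $l$ whose average over each group of $k$ sampled values equals the average reading of that group. It exists and is unique, since a polynomial with zero average on each group has a root in each $J_j$.

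We use two tuning constants, $\theta$ small and $\Gamma\ge1/\theta$ large, and set
\[
h=\Gamma\varphi^{1/\beta},\qquad\delta=\Delta/\theta,\qquad\tau_0=\frac{\delta}{nh^{2\beta+1}}.
\]
The inequalities $\varphi\ge\varphi_1,\varphi_2,\varphi_4$ give
\begin{equation}\label{tuning}
\tau_0\le\Delta,\qquad nh^{2\beta+3}\ge\Gamma\Delta,\qquad\tau_0\le h^2,\qquad h\ge\Gamma\Delta\ge\delta.
\end{equation}
If $\beta\notin(1,3/2)$, our estimator is $\hat q=P(0)$, where $P=\mathrm{Fit}(h,\lceil h/\delta\rceil,\tau_0)$.

\subsection{Bias correction by Skorokhod embedding}
Let $1<\beta<3/2$, so that a fit is the line through two barycentres. We need one more operation. A finite set of levels $\mathcal Y$ cuts $[\min\mathcal Y,\max\mathcal Y)$ into intervals $[y,y')$. A \emph{watch} started at $S$ takes the readings $Z(S),Z(S+\tau),\dots$ If $Z(S)$ lies in none of the intervals, the watch ends at $S+\tau$. Otherwise it ends with the window of the first reading outside the interval containing $Z(S)$. We then say that it \emph{reaches} the endpoint through which the readings left.

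\medskip
\paragraph{\bf Step 1.} Compute $P=\mathrm{Fit}(h,\lceil h/\delta\rceil,\tau_0)$ and $\hat a=P'(0)$. Let $a_0=1/(\tau_0\sqrt n)$. If $|\hat a|\le2a_0$, return $\hat q=P(0)$. Otherwise, replacing $X$ by $-X$ if necessary, assume $\hat a>0$ and set
\[
m=\hat a/a_0,\quad r=mh,\quad\tau=\tau_0/m,\quad R=\theta\hat a^{1/(\beta-1)},\quad K=\lceil\hat a^2r^2h^{-2\beta}\rceil.
\]
All later readings use this $\tau$.

\medskip
\paragraph{\bf Step 2.} Let $y_0$ be the value at $0$ of $\mathrm{Fit}(h,1,\tau)$.

\medskip
\paragraph{\bf Step 3.} Let $\hat y$ be the value at $0$ of $\mathrm{Fit}(r,k,\tau)$, with $k=\lceil r/\delta\rceil$. This fit collects $k$ values $X_i^-\in[-2r,-r]$ and $k$ values $X_i^+\in[r,2r]$, with readings $Z_i^\pm$. Draw $K$ independent pairs $(i,i')$ with probabilities proportional to $X_i^+-X_{i'}^-$. Denote the values of the $j$th pair by $x_j^\pm$ and their readings by $y_j^\pm$.

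\medskip
\paragraph{\bf Step 4.} A \emph{search} is a watch with levels $y_0$ and $y_0\pm\hat aR$. It succeeds if it reaches $y_0$. A \emph{launch} consists in waiting for a sampling time at which $|X|\le\theta R$ and starting a search at that time. We begin with a launch, and every failed search is followed by a new launch.

The $j$th successful search ends at a time $S_j$. The $j$th \emph{trial} is the watch with levels $y_j^\pm$ started at $S_j$, and it ends at a time $S_j'$. If $j<K$, a new search starts at $S_j'$ without waiting. If $j=K$, we take the last reading $Z(S_K')$ and return
\begin{equation}\label{estimator}
\hat q=\hat y-\frac1K\sum_{j=1}^K\big(Z(S_j')-Z(S_j)\big).
\end{equation}

The bandwidth $r$ is large enough to make the variance of $\hat y$ acceptable, but it leaves too large a bias. In the $j$th trial the hidden path goes approximately from $0$ to one of the points $x_j^\pm$. The law of the pair is the classical randomization in Skorokhod's embedding, so the sum in \eqref{estimator} estimates that bias.

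\subsection{Minimax estimation}

\begin{theorem}\label{main}
There is a universal $\nu_0>0$ with the following property. Let $\beta,L>0$, $0<\epsilon\le1/4$ and $0<\nu\le\nu_0$. There exist $c,C>0$, depending only on $\beta,L,\Sigma,p_0,\epsilon,\nu$, such that
\[
c\,\varphi\le\mathbf R_\epsilon(n,\Delta)\le C\varphi
\]
for all $n\ge C$ and $\Delta\le c$, with $\varphi$ given by \eqref{rate}. The upper bound holds for every $\nu>0$ and is attained by $\hat q$ for suitable $\theta$ and $\Gamma$. The lower bound already holds when $X$ is a driftless diffusion with smooth volatility and $N$ is Poisson given $X$.
\end{theorem}

Write $\Delta=n^{-\alpha}$. As $\alpha$ increases, the dominant term of \eqref{rate} moves from left to right in the following table.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|c|}\hline
&\varphi_4&\varphi_3&\varphi_2&\varphi_1\\\hline
\beta\le\frac65&\text{up to }\frac1{2\beta+2}&\text{never}&\text{up to }\frac2{2\beta+1}&\text{beyond}\\\hline
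\frac65<\beta<\frac32&\text{up to }\frac3{16\beta-6}&\text{up to }\frac{10\beta-9}{18-4\beta}&\text{up to }\frac2{2\beta+1}&\text{beyond}\\\hline
\beta\ge\frac32&\text{up to }\frac1{4\beta}&\text{up to }\frac12&\text{never}&\text{beyond}\\\hline
\end{array}
\]

\begin{proposition}\label{consequences}
In the setting of Theorem \ref{main}:
\begin{enumerate}
\item[(i)] As $n\to\infty$ and $\Delta\to0$, we have $\mathbf R_\epsilon(n,\Delta)=O(n^{-\beta/(2\beta+1)})$ if and only if $\Delta=O(n^{-1/2}\wedge n^{-2/(2\beta+1)})$.
\item[(ii)] For any finite set $\mathcal B\subset(0,\infty)$, one estimator attains the rate $\varphi$ for all $\beta\in\mathcal B$.
\item[(iii)] If $1<\beta<3/2$ and the bound on $\mu$ is dropped from Assumption \ref{assX}, then $\mathbf R_\epsilon(n,\Delta)\ge c(\Delta/\sqrt n)^{\beta/(2\beta+1)}$.
\end{enumerate}
\end{proposition}

Part (iii) shows that the improvement over the heuristic rate does come from $X$ being a martingale up to a bounded drift.

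\section{Proof of the upper bound}\label{upper}

\subsection{Preliminaries}
By Cauchy--Schwarz, $\PP(E)\le e^{\Sigma^4/2}\QQ(E)^{1/2}$ for every $E\in\F_1$, and $N$ has the same intensity under $\QQ$. We may therefore assume that $\mu=0$. We continue $X$ after time $1$ as a Brownian motion, and $N$ with intensity $nq(X)$, and let the procedure run to its end.

Fix $\eta>0$. It suffices to bound the probability of failure by a fixed multiple of $\eta$. ``With high probability'' means with conditional probability at least $1-\eta$. Constants $c,C$ may depend on $\beta,L,\Sigma,p_0,\eta$, but not on $\theta,\Gamma,n,\Delta$. We take $\theta$ small, then $\Gamma$ large depending on $\theta$, then $\varphi$ small depending on both.

The \emph{cost} of an operation is the increase of $\ell^0$ while it runs. If $D_\nu$ holds and the procedure ends after time $1$, its total cost is at least $\nu$. By Markov's inequality, it is enough to prove that the error is at most $Ch^\beta$ with high probability and that each step has conditional expected cost at most $C\theta$.

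\begin{proposition}\label{reading}
Let $S$ be a finite stopping time, $\tau\le1$ be $\F_S$-measurable and $e=Z(S)-q(X_S)$. Conditionally on $\F_S$,
\[
|\E e|\le C\tau^{(\beta\wedge2)/2},\qquad\E e^2\le C\big(\tau^{\beta\wedge1}+(n\tau)^{-1}\big).
\]
If $1<\beta<2$, then $\|e\|_p\le C_p(|q'(X_S)|\tau^{1/2}+\tau^{\beta/2}+(n\tau)^{-1/2})$ for $p=2$, and for every $p\ge2$ when $n\tau\ge1/(2L)$.
\end{proposition}

\begin{proof}
We have $e=\tau^{-1}\int_S^{S+\tau}(q(X_t)-q(X_S))dt+(n\tau)^{-1}(M_{S+\tau}-M_S)$. The increments of $X$ are centred, with $L_p$ norm at most $C_p\sqrt\tau$. For $\beta\le1$ use the H\"older condition, and for $\beta>1$ use $|q(x+y)-q(x)-q'(x)y|\le C|y|^{\beta\wedge2}$. The increment of $M$ is centred, and its $p$th absolute moment is at most $C_p((n\tau)^{p/2}+n\tau)$ by Rosenthal's inequality.
\end{proof}

\begin{proposition}\label{waiting}
Let $S$ be a finite stopping time. Let the interval $J\subset[-\rho,\rho]$ and the integer $k\ge1$ be $\F_S$-measurable. The $k$th sampling time $S'\ge S$ at which $X\in J$ is finite, and
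\[
\E(\ell^0_{S'+\Delta}-\ell^0_S\mid\F_S)\le C(k\Delta/|J|+\rho+\sqrt\Delta).
\]
\end{proposition}

\begin{proof}
Work conditionally on $\F_S$ and split $J$ into $\lceil|J|/\sqrt\Delta\rceil$ equal pieces. Let $J'$ be a piece, $z$ its centre, and $k'$ the number of sampling times in $[S,S']$ at which $X\in J'$.

Starting from $S$, we make successive attempts. An attempt waits until $X$ hits $z$, lets $t_i$ be the next sampling time, and ends at $t_{i+1}$. It succeeds if $X_{t_{i+1}}\in J'$. By Chebyshev's inequality, $|X_{t_i}-z|\le2\Sigma\sqrt\Delta$ with probability at least $3/4$. By Assumption \ref{assX} (ii), each attempt therefore succeeds with conditional probability at least $c|J'|/\sqrt\Delta$. By Tanaka's formula, it increases $\ell^z$ by at most $C\sqrt\Delta$ in conditional mean.

Let $T=S'\wedge(S+t)$. At most $k'+1$ of the attempts begun before $T$ succeed, so
\[
\E(\ell^z_T-\ell^z_S)\le C\Delta(\E k'+1)/|J'|.
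\]
By Tanaka's formula again, the left side differs from $\E(\ell^0_T-\ell^0_S)$ by at most $2\rho$. Average over the pieces, using $\sum k'=k$ at most and $\Delta/|J'|\le\Delta/|J|+2\sqrt\Delta$, and let $t\to\infty$. Since $\ell^0_\infty=\infty$, we also get $S'<\infty$. The last interval of length $\Delta$ adds $C\sqrt\Delta$.
\end{proof}

Consider $P=\mathrm{Fit}(\rho,k,\tau)$, and let $\bar e_j$ be the average reading error in group $j$. The difference between $P$ and the Taylor polynomial of $q$ at $0$ has average $\bar e_j+O(\rho^\beta)$ on this group, so it takes that value at some point of $J_j$. Lagrange interpolation gives
\begin{equation}\label{fit}
|P(0)-q(0)|+\rho|P'(0)-q'(0)|\le C\Big(\rho^\beta+\sum_j|\bar e_j|\Big),
\end{equation}
where the derivative term is omitted if $l=0$. The windows are disjoint and start at stopping times. Hence, if the conditional second moments of the errors are at most $s^2$,
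\begin{equation}\label{average}
\|\bar e_j\|_2\le C\tau^{(\beta\wedge2)/2}+s/\sqrt k.
\end{equation}
All our fits have $\rho\ge h$ and $k\le\lceil\rho/\delta\rceil$. By Proposition \ref{waiting} and \eqref{tuning}, their expected cost is at most
\begin{equation}\label{fitcost}
C(\theta+\rho+\sqrt\Delta).
\end{equation}

\subsection{The case $\beta\notin(1,3/2)$}
We have $\delta/(hn\tau_0)=h^{2\beta}$. If $\beta\le1$, then $\tau_0^\beta\le h^{2\beta}$ by \eqref{tuning}. If $\beta\ge3/2$, then $\varphi\ge\varphi_3$ gives $\tau_0\le n^{-1/2}$, so that $\tau_0\le1/(n\tau_0)$ and $\tau_0\le h^\beta$. In both cases Proposition \ref{reading}, \eqref{fit} and \eqref{average} give $\|\hat q-q(0)\|_2\le Ch^\beta$. The cost is controlled by \eqref{fitcost}.

\subsection{The case $1<\beta<3/2$: Steps 1 to 3}
Let $a=q'(0)$ and $A=a_0h^{1-\beta}$. By \eqref{tuning}, $A^2=(nh^{2\beta+3}/\delta)(h/\delta)\ge(\theta\Gamma)^2$, so $A$ is as large as we wish.

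\medskip
\paragraph{\bf Control of Step 1.} Since $(n\tau_0)^{-1/2}=a_0\sqrt{\tau_0}$, we can take $s=C(|a|+a_0)\sqrt{\tau_0}$ in \eqref{average}. Since $a_0^2\tau_0\delta/h=h^{2\beta}$, with high probability
\[
|P(0)-q(0)|+h|\hat a-a|\le C(1+|a|/a_0)h^\beta.
\]
In particular $|\hat a-a|\le C(a_0+|a|)/A\le(a_0+|a|)/4$. If $|\hat a|\le2a_0$, then $|a|\le3a_0$ and the proof is complete. Otherwise $|a|\ge a_0$, and we may assume $a/2\le\hat a\le3a/2$. We condition on such an outcome.

Put $w=\sqrt\tau$ and $\bar w=h/\sqrt m$. Then $w\le\bar w\le h$ and
\[
\hat a=Amh^{\beta-1},\qquad(n\tau)^{-1/2}=\hat aw,\qquad n\tau\ge1/(2L),\qquad K\le2A^2m^4.
\]
As $1/(\beta-1)>2$, we also have $R\ge\theta h(Am)^2$. Hence
\begin{equation}\label{small}
R\le C\theta,\qquad r/R\le(\theta A^2)^{-1},\qquad K(\bar w/R)^4\le2\theta^{-4}A^{-6}.
\end{equation}
The last two bounds are arbitrarily small for large $\Gamma$. By \eqref{fitcost}, Steps 1 to 3 each have expected cost at most $C\theta$.

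Let $\bar q$ be the $C^1$ function equal to $q$ on $[-6R,6R]$ and affine on each side of this interval. Its derivative satisfies the same H\"older condition as $q'$. For small $\theta$ we have $L(6R)^{\beta-1}\le a/2$, so $a/2\le\bar q'\le3a/2$ on $\R$. Let $g$ be the inverse function of $\bar q$.

\medskip
\paragraph{\bf Control of Steps 2 and 3.} By Proposition \ref{reading}, the reading errors in these steps have $L_4$ norm at most $Caw$. Let $x_0=g(y_0)$. By \eqref{fit}, with high probability
\begin{equation}\label{start}
|x_0|\le C(h^\beta/a+w)\le C\bar w.
\end{equation}

In Step 3, $\hat a^2w^2/k\le h^{2\beta}$, so the two average errors $\bar e^\pm$ have $L_2$ norm at most $Ch^\beta$. Let $c_j$ be the affine function that agrees with $q$ at $x_j^-$ and $x_j^+$. Write $\bar X^\pm$ and $\bar q^{\,\pm}$ for the group averages of $X_i^\pm$ and $q(X_i^\pm)$. Given the data, the pair $(i,i')$ has probability $(X_i^+-X_{i'}^-)/(k^2(\bar X^+-\bar X^-))$. The conditional mean of $c_j(0)$ is therefore
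\[
\frac{|\bar X^-|\,\bar q^{\,+}+\bar X^+\,\bar q^{\,-}}{\bar X^+-\bar X^-},
\]
which is within $|\bar e^+|+|\bar e^-|$ of $\hat y$. Moreover $|c_j(0)-q(0)|\le Car$ and $ar/\sqrt K\le Ch^\beta$.

Let $u_j=|g(y_j^+)-x_j^+|+|g(y_j^-)-x_j^-|$. Each collected value belongs to the $j$th pair with probability at most $2/k$, so $\E u_j^4\le Cw^4$. Thus, with high probability,
\begin{equation}\label{pairs}
\Big|\hat y-\frac1K\sum_jc_j(0)\Big|\le Ch^\beta,\qquad\frac1K\sum_ju_j^4\le Cw^4.
\end{equation}
We add the draws to the filtration and condition on an outcome of Steps 1 to 3 that satisfies \eqref{start} and \eqref{pairs}.

\subsection{The case $1<\beta<3/2$: Step 4}
We analyse an ideal run of Step 4, in which $Z(S)$ is replaced by
\[
\bar Z(S)=\frac1\tau\int_S^{S+\tau}\bar q(X_t)\,dt+\frac{M_{S+\tau}-M_S}{n\tau}.
\]
The last reading is counted as a watch of one window. If $|X|\le6R$ during all the watches of the ideal run, then the ideal run coincides with the real one.

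\begin{proposition}\label{watch}
Consider an ideal watch with levels $\bar q(F)$, started at a finite stopping time $S$ and ending at $S'$, where the finite set $F$ is $\F_S$-measurable. Let $V=g(\bar Z(S))$. Let $O$ be the half-open interval between consecutive points of $F$ that contains $V$, if there is one. Then $S'<\infty$, and there is a variable $\Xi$ with $\E(\Xi^4\mid\F_S)\le C$ such that:
\begin{enumerate}
\item[(i)] on $[S,S+\tau]$, $X$ stays within $w\Xi$ of both $V$ and $X_S$;
\item[(ii)] if $O$ exists, $X$ stays within $w\Xi$ of $O$ on $[S,S']$, and $X_{S'}$ is within $w\Xi$ of the endpoint of $O$ that is reached.
\end{enumerate}
In particular, optional stopping applies to $X$ on $[S,S']$.
\end{proposition}

\begin{proof}
Write $s_i=S+i\tau$, $S'=s_\kappa$, $V_i=g(\bar Z(s_{i-1}))$ and
\[
\xi_i=w^{-1}\sup_{s_{i-1}\le t\le s_i}|V_i-X_t|,\qquad d_i=w^{-1}\operatorname{dist}(X_{s_i},F).
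\]
Since $\bar q'\in[a/2,3a/2]$ and $(n\tau)^{-1/2}=\hat aw$, the proof of Proposition \ref{reading} gives $\E(\xi_i^7\mid\F_{s_{i-1}})\le C$. Define
\[
\Xi=3\sup\{\xi_i:\ i=1,\text{ or }2\le i\le\kappa\text{ and }d_{i-1}\le3\xi_i\}.
\]
Assertion (i) is clear. For (ii), suppose that $i<\kappa$ and that $X_t$ lies outside $\bar O$ for some $t\in[s_{i-1},s_i]$. An endpoint of $O$ then lies between $V_i$ and $X_t$. So $\operatorname{dist}(X_t,O)\le w\xi_i$ and $d_{i-1}\le2\xi_i$, which gives $\operatorname{dist}(X_t,O)\le w\Xi$. In particular $\kappa<\infty$ whenever $\Xi<\infty$, since $X$ is unbounded.

The endpoint $z$ that is reached lies between $V_{\kappa-1}$ and $V_\kappa$. Put $\xi=\xi_{\kappa-1}\vee\xi_\kappa$. Then $|X_{s_{\kappa-1}}-z|\le w\xi$, so $|X_t-z|\le3w\xi$ on $[s_{\kappa-2},s_\kappa]$. This gives $d_{\kappa-2},d_{\kappa-1}\le3\xi$, hence $3\xi\le\Xi$, and (ii) follows.

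It remains to bound the moment of $\Xi$. We claim that for $j\ge1$,
\begin{equation}\label{green}
\E\big(\#\{1\le i<\kappa:d_i\le j\}\mid\F_S\big)\le Cj^2.
\end{equation}
At such an index $i$, some $z\in F$ is within $jw$ of $X_{s_i}$, and $O$ lies on one side of $z$. The increment of $X$ over $i'$ further windows is centred, with variance at least $ci'w^2$ and fourth moment at most $Ci'^2w^4$. It therefore exceeds $c\sqrt{i'}w$ in any prescribed direction with probability at least $c$. Choose $C'$ such that the conditional probability of $\{\xi_i\ge C'\}$ is always at most $1/2$, and take $i'=\lceil Cj^2\rceil$. With probability at least $c$, the path is then at distance at least $C'w$ from $z$, on the side opposite to $O$. The next reading then falls outside $O$ with probability at least $1/2$. So after each such index, the watch ends within $Cj^2$ windows with conditional probability at least $c/2$. This proves \eqref{green}.

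Finally $\xi^4\mathbf 1_{d\le3\xi}\le C(1+\xi)^7(1+d)^{-3}$. Summing \eqref{green} over dyadic $j$,
\[
\E(\Xi^4\mid\F_S)\le C+C\,\E\Big(\sum_{1\le i<\kappa}(1+d_i)^{-3}\Bigm|\F_S\Big)\le C.\qedhere
\]
\end{proof}

\paragraph{\bf Control of the searches.} For a search, $F$ consists of $x_0$ and one point on each side of it, at a distance between $R/3$ and $3R$. If the search fails, Proposition \ref{watch} gives $|X_{S'}-x_0|\ge R/3-w\Xi$. Let $\varsigma=1$ if $V\ge x_0$ and $\varsigma=-1$ otherwise. In all cases
\[
|X_{S'}-x_0|\le\varsigma(X_{S'}-x_0)+2w\Xi.
\]
Since $\varsigma$ is known at time $S+\tau$, optional stopping and \eqref{start} give
\begin{equation}\label{failure}
\PP(\text{the search fails}\mid\F_S)\le C(|X_S|+\bar w)/R.
\end{equation}
After a launch this is at most $C(\theta+\bar w/R)\le1/2$. Each trial is thus preceded by at most three searches in mean, and the expected number of watches is at most $CK$. A successful search ends within $w\Xi$ of $x_0$. Bounding its $\Xi^4$ by the sum over the searches that precede the trial, we obtain $\E X_{S_j}^4\le C\bar w^4$.

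\medskip
\paragraph{\bf Control of the trials.} Let $\Xi_j$ be the variable of the $j$th trial and let $\zeta_j=|X_{S_j}|+u_j+w\Xi_j$. By \eqref{pairs},
\begin{equation}\label{zeta}
\frac1K\sum_j\E\zeta_j^4\le C\bar w^4.
\end{equation}
We claim that
\begin{equation}\label{exit}
\sup_{[S_j,S_j']}|X|\le2r+\zeta_j,\qquad\operatorname{dist}\big(X_{S_j'},\{x_j^-,x_j^+\}\big)\le3\zeta_j.
\end{equation}
If $O$ exists, this follows from Proposition \ref{watch} (ii). Otherwise $V\ge g(y_j^+)$ or $V<g(y_j^-)$, which forces $r\le\zeta_j$. Since $|X|\le\zeta_j$ on the single window of the trial, \eqref{exit} follows again.

During a search started at $S$ we have $|X|\le|X_S|\vee4R+w\Xi$. So $|X|\le6R$ during all the watches, unless some $\zeta_j$ or some $w\Xi$ exceeds $R$. This has probability at most $CK(\bar w/R)^4$, which is at most $\eta$ by \eqref{small}. Hence the two runs coincide with high probability.

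\medskip
\paragraph{\bf Control of the cost.} Let $H$ be the number of launches, so that $\E H\le2K$. Each launch but the first follows a failed search. By \eqref{failure}, \eqref{zeta} and \eqref{exit},
\[
\E H\le1+\tfrac12\E H+CKr/R,\qquad\text{hence}\qquad\E H\le C(1+Kr/R).
\]
By Proposition \ref{waiting}, the wait in each launch has expected cost at most $C(R+\Delta/(\theta R))$.

The watches form $H$ blocks of consecutive watches. By Tanaka's formula, their total expected cost is at most the expected sum of $|X|$ over the ends of the blocks. By the bounds above, this is at most $C(R\,\E H+K\bar w)$. The expected cost of Step 4 is therefore at most
\[
C\Big(R+\frac{\Delta}{\theta R}+Kr+\frac{Kr\Delta}{\theta R^2}\Big).
\]
The first term is at most $C\theta$, and the second is at most $1/(\theta\Gamma)$. For the third, use $r=\hat a\delta/(\sqrt n\,h^{2\beta})$ and $\varphi\ge\varphi_3=(\Delta/\sqrt n)^{3/8}$:
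\[
Kr\le2\hat a^2r^3h^{-2\beta}=2\hat a^5(\delta/\sqrt n)^3h^{-8\beta}\le2\hat a^5/(\theta^3\Gamma).
\]
The fourth is at most $2\hat a^2r^3h^{-2\beta}\Delta/(\theta R^2)$. This is a monomial in $\hat a\in[a_0,2L]$, so it suffices to bound it at the two endpoints. At $\hat a=2L$ it is at most $C/(\theta^6\Gamma)$. At $\hat a=a_0$ we have $r=h$ and $R\ge\theta hA$, so it is at most $2\Delta/(\theta^3h)\le2/(\theta^3\Gamma)$. For large $\Gamma$ the total is at most $C\theta$.

\medskip
\paragraph{\bf Control of the error.} Let $f_j=\bar q-c_j$ and $e(S)=\bar Z(S)-\bar q(X_S)$. Then
\begin{align*}
\bar Z(S_j')-\bar Z(S_j)-\big(c_j(0)-q(0)\big)={}&e(S_j')-e(S_j)+c_j'\,(X_{S_j'}-X_{S_j})\\
&+f_j(X_{S_j'})-\big(f_j(X_{S_j})-f_j(0)\big),
\end{align*}
where the slope $c_j'$ lies in $[a/2,3a/2]$. Up to conditional means of order $w^\beta\le h^\beta$, each of the first three terms forms a sequence of martingale differences in $j$. By \eqref{zeta} and \eqref{exit}, their averages have $L_2$ norm at most $C(h^\beta+ar/\sqrt K)\le Ch^\beta$.

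The function $f_j$ vanishes at $x_j^\pm$. By Rolle's theorem, $|f_j'(x)|\le L(|x|+2r)^{\beta-1}$. By \eqref{exit}, the last two terms are at most $C(r^{\beta-1}\zeta_j+\zeta_j^\beta)$ in absolute value. By \eqref{zeta}, their average has $L_1$ norm at most
\[
Cr^{\beta-1}\bar w=Ch^\beta m^{\beta-3/2}\le Ch^\beta.
\]
Together with \eqref{pairs}, this gives $|\hat q-q(0)|\le Ch^\beta=C\Gamma^\beta\varphi$ with high probability. The upper bound is proved.

\section{Proof of the lower bound}\label{lower}

We compare two models, as in \cite[Chapter 2]{tsybakov}. In all of them $N$ is Poisson given $X$. Choose $x_*>0$ and $\nu_0>0$ so small that a Brownian motion started within $3x_*$ of a point accumulates local time at least $2\nu_0$ there by time $1/4$, with probability at least $9/10$.

In our models, $X_0$ is uniform on $[x_*,2x_*]$ and $X$ is a martingale with $\sigma\ge1/2$. By time change, $\PP(D_\nu)\ge9/10$. Suppose that the laws of the data under two such models are within $1/10$ in total variation. Then, under one of them, any estimator errs by at least $|q_0(0)-q_1(0)|/2$ on $D_\nu$ with probability at least $0.35>\epsilon$. It suffices to construct such a pair for each $\varphi_i$.

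Let $G$ be smooth and supported in $(-1,1)$, with $G(0)=1$, and let $c_0>0$ be a small constant. In this section $C$ does not depend on $c_0$, and $h<x_*$ denotes a new bandwidth. We write $\mathrm{KL}$ for the relative entropy, $\mathsf H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$, and $p_t(x,y)$ for the heat kernel. A Brownian motion $B$ started from $X_0$ has density at most $C$ at all times. For Poisson processes with intensities $n\lambda,n\lambda'\ge nL/4$, we have $\mathrm{KL}\le Cn\int(\lambda-\lambda')^2$.

\subsection{The term $\varphi_1$}
Take $X=B$, $h=n^{-1/(2\beta+1)}$, $q_0=L/2$ and $q_1=q_0+c_0h^\beta G(\cdot/h)$. Even if the whole path of $X$ is revealed, $\mathrm{KL}\le Cn\|q_1-q_0\|_2^2\le Cc_0^2$.

\subsection{The terms $\varphi_2$ and $\varphi_4$}
Let $\psi=c_0h^\beta G(\cdot/h)$ and $n'=nL/2$. Let $Q^t_{x,y}$ be the law on $[0,t]$ of a doubly stochastic Poisson process with intensity $n'(1+\psi(Y_s))$, where $Y$ is a Brownian bridge from $x$ to $y$ of length $t$. For some $v\in[1/2,1]$, take $X=X_0+\sqrt v\,W$ and
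\[
q_j(x)=\tfrac12Lv\,\big(1+\psi(x-jh)\big),\qquad j=0,1.
\]
These functions belong to $\mathcal Q(\beta,L)$ for small $c_0$, and they differ at $0$ by at least $Lc_0h^\beta/4$.

The sampled values have the same law in both models. Given these values, the restrictions of $N$ to the sampling intervals are independent. After a linear time change, the restriction to an interval with end values $x,y$ has law $Q^{v\Delta}_{x-jh,\,y-jh}$. Hence the squared Hellinger distance between the laws of the data is at most $C\mathcal H/\Delta$, where
\[
\mathcal H=\iint p_{v\Delta}(x,y)\,\mathsf H^2\big(Q^{v\Delta}_{x,y},Q^{v\Delta}_{x-h,y-h}\big)\,dx\,dy.
\]
We use the following consequence of Cauchy--Schwarz. If $(P_u)$ has densities that are smooth in $u$, with Fisher information $I(u)$, then
\begin{equation}\label{fisher}
\mathsf H^2(P_0,P_h)\le\frac h4\int_0^hI(u)\,du.
\end{equation}

\medskip
\paragraph{\bf Lower bound $\varphi_2$.} Let $\Lambda_t(x,y)$ be the density of $Q^t_{x,y}$ with respect to the Poisson law of rate $n'$, and set
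\[
\mathcal J(t)=\iint p_t(x,y)\,\E_{Q^t_{x,y}}\big[(\partial_x\log\Lambda_t(x,y))^2\big]\,dx\,dy.
\]
By time reversal, $\partial_x$ may be replaced by $\partial_y$ without changing $\mathcal J(t)$.

\begin{proposition}\label{entropy}
We have $\int_0^\Delta\mathcal J(t)\,dt\le2n'\Delta\|\psi\|_2^2$.
\end{proposition}

\begin{proof}
Fix $x,y$ and a finite configuration $\omega\subset(0,\Delta)$. Let $Y$ be the bridge of length $\Delta$, driven by a Brownian motion $\tilde W$, and let
\[
\mathcal E=\prod_{s\in\omega}\big(1+\psi(Y_s)\big)\exp\Big(-n'\int_0^\Delta\psi(Y_s)\,ds\Big).
\]
The expectation of $\mathcal E$ is $\Lambda=\Lambda_\Delta(x,y)(\omega)$, and the posterior law of $Y$ given $\omega$ has density $\mathcal E/\Lambda$.

Let $\omega_s$ be the part of $\omega$ after $s$, shifted to start at $0$. The martingale $U_s=\E(\mathcal E\mid Y_t,\,t\le s)$ is the product of the factors of $\mathcal E$ up to time $s$ and of $\Lambda_{\Delta-s}(Y_s,y)(\omega_s)$. Since $\mathcal E$ is a smooth functional of $Y$ with bounded logarithmic derivative, the Clark--Ocone formula gives
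\[
dU_s=U_s\vartheta_s\,d\tilde W_s,\qquad\vartheta_s=(\partial_x\log\Lambda_{\Delta-s})(Y_s,y)(\omega_s),
\]
and $\vartheta$ is bounded for fixed $\omega$. By Girsanov's theorem, $\log(\mathcal E/\Lambda)$ and $\frac12\int_0^\Delta\vartheta_s^2ds$ have the same posterior mean.

Now average over $\omega\sim Q^\Delta_{x,y}$, so that $(Y,\omega)$ has its true joint law. The mean of $\log\Lambda$ is a relative entropy, hence nonnegative. Therefore
\[
\frac12\E\int_0^\Delta\vartheta_s^2ds\le\E\log\mathcal E=n'\,\E\int_0^\Delta\big((1+\psi)\log(1+\psi)-\psi\big)(Y_s)\,ds\le n'\,\E\int_0^\Delta\psi(Y_s)^2ds.
\]
Integrate against $p_\Delta(x,y)\,dx\,dy$. The pair $(Y_s,y)$ is then distributed as $p_{\Delta-s}(z,y)\,dz\,dy$, and given this pair, $\omega_s$ has law $Q^{\Delta-s}_{Y_s,y}$. The left side becomes $\frac12\int_0^\Delta\mathcal J(\Delta-s)ds$ and the right side becomes $n'\Delta\|\psi\|_2^2$.
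\end{proof}

Take $h=(\Delta/n)^{1/(2\beta+3)}$. By Proposition \ref{entropy}, we can choose $v\in[1/2,1]$ with $\mathcal J(v\Delta)\le4n'\|\psi\|_2^2$. Apply \eqref{fisher} to $u\mapsto Q^{v\Delta}_{x-u,y-u}$, whose score is $-(\partial_x+\partial_y)\log\Lambda_{v\Delta}$. By translation invariance of the heat kernel, $\mathcal H\le h^2\mathcal J(v\Delta)$. Thus
\[
\mathcal H/\Delta\le Cc_0^2nh^{2\beta+3}/\Delta=Cc_0^2,
\]
which gives the lower bound $c\varphi_2$.

\medskip
\paragraph{\bf Lower bound $\varphi_4$.} Take $v=1$ and $h=c_0\Delta$. It suffices to show that $\mathcal H\le Ch$, whatever $n$. The region where $|x|\le3h$ or $|y|\le3h$ contributes at most $24h$.

Outside this region, let $0\le u\le h$ and consider the bridge from $x-u$ to $y-u$. Its endpoints are at distances $d,d'\ge h$ from $[-h,h]$, on sides that do not depend on $u$. Let $z,z'\in\{-h,h\}$ be the nearest points of this interval. Record the first and last times $s<s'$ at which the bridge is in $[-h,h]$, or the fact that it avoids $[-h,h]$. Between $s$ and $s'$ the path is a bridge from $z$ to $z'$, and at all other times $\psi$ vanishes along it. So the law of the counts given this statistic does not depend on $u$, and it suffices to apply \eqref{fisher} to the statistic.

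Let $f_d(s)=d(2\pi s^3)^{-1/2}e^{-d^2/(2s)}$ be the Brownian first passage density. By the strong Markov property and time reversal, $(s,s')$ has density
\[
f_d(s)\,p_{s'-s}(z,z')\,f_{d'}(\Delta-s')\big/p_\Delta(x,y).
\]
Its score in $u$ is bounded in absolute value by $|1/d-d/s|+|1/d'-d'/(\Delta-s')|$. The probability of avoidance is $1-e^{-2dd'/\Delta}$ if $z=z'$, and $0$ otherwise. In the first case its score is bounded by $1/d+1/d'$, since $t\le e^t-1$.

Under $f_d$ the variable $d^2/s$ is $\chi^2_1$, so $\int f_d(s)(1/d-d/s)^2ds=2/d^2$. Integrate the Fisher information against $p_\Delta(x,y)\,dx\,dy$, first in $y$ for the terms containing $d$ and first in $x$ for those containing $d'$. The result is at most $C\int_h^\infty t^{-2}dt=C/h$. By \eqref{fisher}, $\mathcal H\le Ch$, which gives the lower bound $c\varphi_4$.

\subsection{The term $\varphi_3$}\label{third}
If $\Delta<n^{-1/2}$, then $\varphi_3\le\varphi_1$ and there is nothing to prove. Otherwise let $h=(\Delta/\sqrt n)^{1/(2\gamma+1)}$. Since $\gamma\ge3/2$,
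\begin{equation}\label{range}
\Delta\ge n^{-1/2},\qquad h^2\ge n^{-1/2}.
\end{equation}
Let $\phi=c_0h^\gamma G(\cdot/h)$ and $\Phi(x)=x+\phi(x)$. For small $c_0$ we have $|\phi'|\le1/2$, so $\Phi$ is a diffeomorphism equal to the identity outside $[-h,h]$.

Let $q_0=L/2+b\chi$, where $\chi$ is smooth with compact support, $\chi(x)=x$ on $[-1,1]$, and $b>0$ is a small constant. Let $q_1=q_0\circ\Phi=q_0+b\phi$. Both functions belong to $\mathcal Q(\beta,L)$, are at least $L/4$, and have Lipschitz constant at most $C$. They differ at $0$ by $bc_0\varphi_3$. Consider three models:
\begin{itemize}
\item $P_0$: $q=q_0$ and $dX=\sigma(X)dW$, with $\sigma=\Phi'\circ\Phi^{-1}$;
\item $P_*$: $q=q_0$ and $X=\Phi(B)$;
\item $P_1$: $q=q_1$ and $X=B$.
\end{itemize}
The models $P_0$ and $P_1$ satisfy Assumption \ref{assX}. We show that the law of the data under $P_*$ has relative entropy at most $Cc_0^2$ with respect to each of them. Pinsker's inequality then completes the proof of Theorem \ref{main}.

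\medskip
\paragraph{\bf Comparison with $P_0$.} Under $P_*$, $X$ has volatility $\sigma(X)$ and drift $\phi''(B)/2$. By Girsanov's theorem,
\[
\mathrm{KL}(P_*,P_0)\le C\|\phi''\|_2^2\le Cc_0^2h^{2\gamma-3}\le Cc_0^2.
\]

\medskip
\paragraph{\bf Comparison with $P_1$.} First consider the sampled values. Write $\Delta_iB=B_{t_{i+1}}-B_{t_i}$ and $\Delta_i\phi=\phi(B_{t_{i+1}})-\phi(B_{t_i})$. The $i$th transition contributes
\[
\E\Big[\frac{2\Delta_iB\,\Delta_i\phi+(\Delta_i\phi)^2}{2\Delta}-\log\big(1+\phi'(B_{t_{i+1}})\big)\Big]
\]
to the relative entropy. Gaussian integration by parts gives $\E[\Delta_iB\,\Delta_i\phi]=\Delta\,\E\phi'(B_{t_{i+1}})$, and $t-\log(1+t)\le t^2$ for $|t|\le1/2$. The sum over $i$ is therefore at most
\[
\frac C\Delta\Big(\frac{\|\phi\|_2^2}{\Delta}+\|\phi'\|_2^2\Big)\le\frac{Cc_0^2}{\sqrt n}\Big(\frac1\Delta+\frac1{h^2}\Big)\le Cc_0^2,
\]
by \eqref{range}.

Now condition on the sampled values $(x_i)$. In both models $N$ has intensity $nq_1(B)$, and $B$ is a concatenation of independent bridges. These pass through $x_i$ under $P_1$, and through $x_i-u_i$ under $P_*$, where $u_i=\phi(\Phi^{-1}(x_i))$. Put
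\[
\tau=\tfrac12n^{-1/2}\le\Delta/2,\qquad u(t)=\sum_iu_i\,(1-|t-t_i|/\tau)^+.
\]
Under $P_*$, the path $B+u$ is a concatenation of bridges through the $x_i$, shifted by $u$ minus its linear interpolation at the sampling times. The squared Cameron--Martin norm of this shift is at most $\int\dot u^2\le2\sum u_i^2/\tau$.

Compare the law of $(B+u,N)$ under $P_*$ with that of $(B,N)$ under $P_1$. For a given first component, the two intensities differ by at most $Cn|u(t)|$ at time $t$. The conditional relative entropy of the counts is thus at most
\[
\frac1\tau\sum_iu_i^2+Cn\int u^2\le C\sqrt n\sum_iu_i^2.
\]
Under $P_*$ we have $u_i=\phi(B_{t_i})$, so this has mean at most $C\sqrt n\,\|\phi\|_2^2/\Delta\le Cc_0^2$. The chain rule for relative entropy concludes.

\section{Other proofs}\label{other}

\subsection{Proof of Proposition \ref{consequences} (i)}
We have $\varphi_2=O(\varphi_1)$ if and only if $\Delta=O(n^{-2/(2\beta+1)})$, and this implies $\varphi_4=O(\varphi_1)$. If $\beta\ge3/2$, then $\varphi_3=O(\varphi_1)$ if and only if $\Delta=O(n^{-1/2})$. If $\beta<3/2$, the condition on $\varphi_2$ already gives $\Delta=O(n^{-1/2})$, and then $\varphi_3=O(n^{-3/8})=O(\varphi_1)$.

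\subsection{Proof of Proposition \ref{consequences} (ii)}
We use Lepski's rule \cite{lepski}. For each $\beta\in\mathcal B$, Theorem \ref{main} with level $\epsilon/|\mathcal B|$ and class $\mathcal Q(\beta,2L)$ gives a confidence interval $I_\beta$ whose length has the order of the corresponding rate. Take the largest $\beta$ for which $\bigcap_{\beta'\le\beta}I_{\beta'}$ is nonempty, and return a point of this intersection.

If $q\in\mathcal Q(\beta,L)$, then $q\in\mathcal Q(\beta',2L)$ for all $\beta'\le\beta$. So on $D_\nu$, outside an event of probability $\epsilon$, all the intervals $I_{\beta'}$ with $\beta'\le\beta$ contain $q(0)$. Both $q(0)$ and the returned point then lie in $I_\beta$.

\subsection{Proof of Proposition \ref{consequences} (iii)}
Let $h=(\Delta/\sqrt n)^{1/(2\beta+1)}$. If \eqref{range} fails, then $h^\beta\le\varphi_1\vee\varphi_2$ and Theorem \ref{main} applies. If it holds, the comparison of $P_*$ with $P_1$ in Section \ref{third} is valid with $\gamma=\beta$, and $P_*$ is now an admissible model. The local time of $\Phi(B)$ at $0$ is at least half that of $B$ at $\Phi^{-1}(0)\in[-h,h]$. Hence $P_*(D_\nu)\ge9/10$, and the two-point argument gives the bound $ch^\beta$.

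\end{document}
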